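\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lone}{\ell^1(\Sigma)}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\kh}{kh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraically irreducible representations]{Algebraically irreducible representations and Naimark's problem for separable Banach algebras}
\author{Claude}
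\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Rosenberg and Glimm, an irreducible representation of a separable $C^\ast$-algebra is determined by its kernel only if its image contains compact operators. We establish counterparts for algebraically irreducible representations of Banach algebras, without any involution.

The image of such a representation on a separable space contains a non-zero operator of finite rank if and only if the representation is a locally closed point of the dual. This solves Naimark's problem for separable Banach algebras. An infinite dimensional simple unital separable Banach algebra has continuum many inequivalent algebraically irreducible representations, and a separable Banach algebra has fewer than continuum many precisely when all its elements have countable spectrum. For ultraprime algebras we also exclude complete Borel invariants, and we deduce an $\ell^1$-version of Thoma's theorem. For the Banach algebra $\lone$ of a homeomorphism of a compact metrizable space, we show that the representations found by de Jeu and Tomiyama are all the algebraically irreducible ones if and only if every recurrent point is periodic. They are always the only ones on spaces not containing $c_0$, which confirms an expectation of Kishimoto and Tomiyama.
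\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

A homeomorphism $\sigma$ of a compact Hausdorff space $X$ gives rise to a Banach algebra crossed product $\lone$, where $\Sigma=(X,\sigma)$. De Jeu and Tomiyama \cite{JT} attached algebraically irreducible representations of $\lone$ to the points of $X$, and showed that these account for all primitive ideals when $X$ is metrizable. They left open whether there are others. They also observed that, for an irrational rotation, one primitive ideal is the kernel of many inequivalent representations. Later work on algebras of this type concerns their Hilbert space representations \cite{KT}, the Hermitian property \cite{EP, O}, and their isomorphisms \cite{GR}.

Behind this lies a basic question about an arbitrary Banach algebra: when is an algebraically irreducible representation determined by its kernel? A non-zero operator of finite rank in the image is well known to be sufficient. For $C^\ast$-algebras, Naimark \cite{N} asked whether the compact operators are the only algebra with a single irreducible representation. Rosenberg \cite{R} proved this for representations on separable spaces. Glimm \cite{G} then showed that a separable $C^\ast$-algebra whose irreducible representations are determined by their kernels, or by Borel invariants, is of type I. Both separability and the analytic setting matter here. Akemann and Weaver \cite{AW} constructed a non-separable counterexample from Jensen's diamond principle, and Cozzens \cite{C} found simple domains that are not division rings and yet have only one simple module. We are not aware of any earlier result of Rosenberg's or Glimm's type for general Banach algebras.

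We shall prove that an algebraically irreducible representation of \emph{any} Banach algebra on a separable space has a non-zero operator of finite rank in its image if and only if it is a locally closed point of the dual (see Theorem~\ref{thm:main}). Rosenberg's theorem therefore holds for all Banach algebras, with Riesz operators in place of compact ones (see Corollary~\ref{cor:naimark}). In particular, what de Jeu and Tomiyama saw for irrational rotations happens for every infinite dimensional simple unital separable Banach algebra. For ultraprime algebras, which include the primitive $C^\ast$-algebras, the kernel need not be locally closed, and Borel invariants can be excluded as well (see Theorem~\ref{thm:ultraprime}). We do not know whether, for a completely arbitrary primitive ideal of a separable Banach algebra, uniqueness of the representation forces operators of finite rank.

The proofs for $C^\ast$-algebras rest on states and on the continuous functional calculus, and neither is available here. We apply Baire's theorem to the boundary of the group of invertible elements instead. Every element of this boundary has a null vector in some algebraically irreducible representation. The main step is to show that, in the absence of operators of finite rank, one separable representation serves only a meagre set of them. This statement resembles Simon's theorem on the generic absence of eigenvalues of selfadjoint operators \cite{S}. The use of subharmonicity to find minimal idempotents follows the tradition of Aupetit \cite{A}.

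The sections have the following contents.

Section~\ref{sec:preliminaries} fixes the terminology and lists the standard results that we use.

Section~\ref{sec:boundary} is the technical core. It contains the step just mentioned (see Theorem~\ref{thm:meagre}), and a proof that, in a separable algebra, a generic boundary element lies in exactly one maximal left ideal (see Proposition~\ref{prop:unique}).

In Section~\ref{sec:primitive}, we derive the results described above. We also determine the separable Banach algebras with a countable dual (see Theorem~\ref{thm:countable}), and the countable groups $G$ for which the algebraically irreducible representations of $\ell^1(G)$ are determined by their kernels (see Corollary~\ref{cor:thoma}).

Section~\ref{sec:dynamics} returns to $\lone$, where direct arguments give more. We characterise the representations of \cite{JT} by their Banach spaces (see Theorem~\ref{thm:c0}), decide when they are the only ones (see Theorem~\ref{thm:exhaustion}), and show that otherwise no classification by countable structures is possible (see Remark~\ref{rem:hjorth}).

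\section{Preliminaries}\label{sec:preliminaries}

In this section, we gather conventions and known facts.

All algebras are complex, and ideals are two-sided unless stated otherwise. From now on, \emph{irreducible} means algebraically irreducible, and \emph{equivalent} means algebraically equivalent. Let $\pi$ be an irreducible representation of a Banach algebra $A$ on $E$. We often write $av$ for $\pi(a)v$. For $v\neq0$,
\[
\norm{w}_v=\inf\{\norm{a} : av=w\}
\]
is a complete norm on $E$ for which $\pi$ is contractive. Its topology does not depend on $v$, and equivalences are continuous (see \cite[Theorem~2.1]{JT}). We call $\pi$ \emph{separable} if $E$ is separable. If $A$ is separable, then this is automatic, and there are at most $\cont$ classes of irreducible representations, because $A$ has at most $\cont$ closed subsets.

The \emph{dual} $\widehat A$ is the set of these classes, with the topology pulled back from the hull-kernel topology on the primitive ideals. A point of a topological space is \emph{locally closed} if it is open in its closure. A primitive ideal $P$ is locally closed if and only if it differs from the intersection of the primitive ideals properly containing it, an empty intersection being $A$. The class of $\pi$ is (locally) closed in $\widehat A$ if and only if $\Ker(\pi)$ is (locally) closed and no other class has this kernel.

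We write $A^1$ for $A$ with a new unit of norm one adjoined. It is semisimple if $A$ is, and the irreducible representations of $A$ correspond to those of $A^1$ that do not vanish on $A$. A non-zero idempotent $p\in A$ is \emph{minimal} if $pAp=\C p$. The following is classical.

\begin{lemma}\label{lem:minimal}
Let $A$ be a semisimple Banach algebra.
\begin{enumerate}
\item If $p$ is a minimal idempotent, then, up to equivalence, exactly one irreducible representation $\pi$ satisfies $\pi(p)\neq0$. The operator $\pi(p)$ has rank one, and $p$ belongs to every ideal on which $\pi$ does not vanish.
\item If the image of a faithful irreducible representation contains a non-zero operator of finite rank, then $A$ has a minimal idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The left ideal $Ap$ is minimal (see \cite[\S30]{BD}), and $p$ acts on it with range $\C p$. If $\pi(p)v\neq0$, then $ap\mapsto apv$ is an equivalence. An ideal $I$ with $\pi(I)\neq\{0\}$ acts transitively, so $\{0\}\neq pIp\subset\C p$. This proves (1). In (2), Jacobson's density theorem yields an idempotent of rank one in the image.
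\end{proof}

We denote the spectrum by $\spec$ and the spectral radius by $r$.

\begin{theorem}\label{thm:spectral}
Let $B$ be a unital Banach algebra and let $T$ be a bounded operator on a Banach space.
\begin{enumerate}
\item For $a,b\in B$, the function $\zeta\mapsto\log r(a+\zeta b)$ is subharmonic on $\C$ or identically $-\infty$.
\item An element of $B$ that is invertible in every irreducible representation is invertible.
\item The index is locally constant on the set of semi-Fredholm operators.
\item If $\lambda$ is a boundary point of $\spec(T)$ and $\lambda-T$ is Fredholm, then $\lambda$ is isolated in $\spec(T)$, and its spectral projection has finite rank.
\end{enumerate}
\end{theorem}

Part (1) is Vesentini's theorem. For (1) and (2), see \cite[Theorems~3.4.7 and~4.2.1]{A}; for (3) and (4), see \cite[\S IV.5]{Ka}.

\begin{theorem}\label{thm:dst}
Let $Y$ be a non-empty Polish space.
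\begin{enumerate}
\item An analytic equivalence relation on $Y$ with meagre classes has $\cont$ classes.
\item A real function on $Y$ that is measurable for the $\sigma$-algebra generated by the analytic sets has a continuous restriction to some dense $G_\delta$ set.
\end{enumerate}
\end{theorem}

Both parts use that analytic sets have the Baire property. Part (1) then follows from the theorems of Kuratowski--Ulam and Mycielski (see \cite[8.38, 8.41, 19.1, and 21.6]{Ke}).

\section{The boundary of the group of invertible elements}\label{sec:boundary}

In this section, $B$ is a Banach algebra with a unit of norm one, and $\Gamma$ is the boundary in $B$ of its group $\Inv(B)$ of invertible elements. Thus $\Gamma$ is a non-empty complete metric space. Its elements are topological divisors of zero on both sides, so each of them lies in a maximal left ideal. Consequently, $\Gamma$ is the union of the sets
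\[
\Gamma_\pi=\{a\in\Gamma : \pi(a)\textup{ is not injective}\},
\]
where $\pi$ ranges over the irreducible representations. We shall study the size and the overlap of these sets.

\subsection{Null vectors in a fixed representation}

Two lemmas lead up to Theorem~\ref{thm:meagre}. The first turns the stability of a null vector under perturbations into the Fredholm property.

\begin{lemma}\label{lem:fredholm}
Let $\pi$ be a separable irreducible representation of $B$ on $E$ such that $\Gamma_\pi$ is not meagre in $\Gamma$. Then there is an open ball $D\subset B$ with an invertible centre such that:
\begin{enumerate}
\item $D$ contains a non-invertible element;
\item $\pi(y)$ is not invertible if $y\in D\cap\Gamma$;
\item $\pi(y)$ is Fredholm for all $y\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\neq0$ we have $\norm{v}_v=1$, since $1-a$ is invertible if $\norm{a}<1$. Countably many of the open sets $N_v=\{w:\norm{w-v}_v<1/20\}$ cover $E\setminus\{0\}$. Hence there are $v\neq0$, $a_0\in\Gamma$, and $R>0$ such that the elements of $\Gamma$ with a null vector in $N_v$ are dense in $U=\{a\in\Gamma:\norm{a-a_0}<R\}$. We supply $E$ with the norm $\norm{\cdot}_v$. Since $N_v$ is bounded,
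\begin{equation}\label{eq:approximate}
\inf_{w\in N_v}\norm{aw}=0\quad\textup{for all }a\in U.
\end{equation}
Choose $x\in\Inv(B)$ with $\norm{x-a_0}<R/4$. Let $\rho$ be the distance from $x$ to the non-invertible elements, so that $0<\rho<R/4$, and put $D=\{y:\norm{y-x}<2\rho\}$. Then (1) is clear, and (2) follows from \eqref{eq:approximate}.

For (3), fix $c\in B$ such that $\norm{c}<2\rho$ and $x-c$ is not invertible. Let $F\subset E$ be the span of $xv$ and $cv$. We claim that, for all $y\in D$ and all $w\in E$ with $\norm{w}<\rho$,
\begin{equation}\label{eq:almost_open}
\dist(w-yu',F)\leq\rho/2\quad\textup{for some }u'\in E\textup{ with }\norm{u'}\leq1.
\end{equation}
Write $w=bv$ with $\norm{b}<\rho$. Since $r(x^{-1}c)\geq1$, Theorem~\ref{thm:spectral}.(1) and the maximum principle yield $\zeta\in\T$ such that $d=c+\zeta b$ satisfies $r(x^{-1}d)\geq1$. Take $\lambda\in\spec(x^{-1}d)$ of maximal modulus, and put $a=x-\lambda^{-1}d$. This element is not invertible, whereas $x-t\lambda^{-1}d$ is invertible for $0\leq t<1$. Hence $a\in\Gamma$. Furthermore,
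\[
\rho\leq\norm{a-x}=\norm{d}/|\lambda|\leq\norm{d}<3\rho,
\]
so that $|\lambda|<3$ and $a\in U$. By \eqref{eq:approximate}, there is $u\in E$ with $\norm{u}<1/20$ and $\norm{a(v+u)}<\rho/60$. From $\zeta b=d-c$ and $d=\lambda x-\lambda a$ we obtain
\[
\zeta w-\lambda yu-(\lambda xv-cv)=\lambda(x-y)u-du-\lambda a(v+u).
\]
The right hand side has norm at most $6\rho/20+3\rho/20+\rho/20=\rho/2$. Thus \eqref{eq:almost_open} holds with $u'=\zeta^{-1}\lambda u$.

Iterating \eqref{eq:almost_open} as in the proof of the open mapping theorem, we see that $\pi(y)$ followed by the quotient map onto $E/F$ is surjective. The range of $\pi(y)$ therefore has codimension at most two, and $\pi(y)$ is semi-Fredholm. Since $D$ is connected and $\pi(x)$ is invertible, its index is zero. This proves (3).
\end{proof}

\begin{lemma}\label{lem:idempotent}
Suppose that $B$ is semisimple, that $\pi$ is irreducible, and that a ball $D$ as in Lemma~\ref{lem:fredholm} exists. Then $\pi(p)\neq0$ for some minimal idempotent $p\in B$.
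\end{lemma}

\begin{proof}
Let $x$ be the centre and $R$ the radius of $D$. Choose $c_0$ and $0<s<1$ such that $\norm{c_0}<sR$ and $x-c_0$ is not invertible. Put $\Omega=\{\lambda\in\C:|\lambda|>s\}$.

Let $\norm{c}<sR$ and $t=x^{-1}c$. For $\lambda\in\Omega$ we have $x-\lambda^{-1}c\in D$, so $\lambda-\pi(t)$ is Fredholm. If $\lambda\in\Omega$ is a boundary point of $\spec(t)$, then $x-\lambda^{-1}c\in D\cap\Gamma$, and hence $\lambda\in\spec(\pi(t))$. As $\spec(\pi(t))\subset\spec(t)$, Theorem~\ref{thm:spectral}.(4) shows that $\lambda$ is isolated in $\spec(\pi(t))$. Thus $\spec(t)$ has only countably many boundary points in $\Omega$. Their complement in $\Omega$ is connected and unbounded, so it is disjoint from $\spec(t)$. We conclude that
\begin{equation}\label{eq:same_spectrum}
\spec(x^{-1}c)\cap\Omega=\spec(\pi(x^{-1}c))\cap\Omega\quad\textup{whenever }\norm{c}<sR,
\end{equation}
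and that this set consists of isolated points.

In particular, $1$ is an isolated point of the spectrum of $t_0=x^{-1}c_0$. Let $e\in B$ be the corresponding spectral idempotent. Then $\pi(e)$ is non-zero and has finite rank. We show that the ideal $K=eBe\cap\Ker(\pi)$ of $eBe$ is zero.

Let $h\in K$ be small. By \eqref{eq:same_spectrum}, the spectra of $t_0+h$ and $t_0$ agree in $\Omega$. Since $e$ commutes with $t_0+h$, the spectrum of $t_0e+h$ in $eBe$ is contained in $\spec(t_0+h)$. By upper semicontinuity it is also close to $\{1\}$, so it equals $\{1\}$. With $q=t_0e-e$, we therefore have $r(q+h)=0$ for all small $h\in K$. For arbitrary $h\in K$, Theorem~\ref{thm:spectral}.(1) now gives $r(q+\zeta h)=0$ for all $\zeta\in\C$. Hence $r(h+\zeta q)=0$ for $\zeta\neq0$, and $r(h)=0$ by the maximum principle. It follows that $K$ lies in the radical of $eBe$, which is zero because $B$ is semisimple.

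Thus $\pi$ is injective on $eBe$. By the density theorem, $\pi(eBe)$ contains an idempotent of rank one, and its preimage $p\in eBe$ is as required.
\end{proof}

Together, the lemmas give the following.

\begin{theorem}[Generic absence of null vectors]\label{thm:meagre}
Let $B$ be semisimple, and let $\pi$ be a separable irreducible representation that vanishes at every minimal idempotent of $B$. Then $\Gamma_\pi$ is meagre in $\Gamma$.
\end{theorem}

\subsection{Representations associated with generic boundary elements}

For a uniform algebra, the next result says that a generic element of $\Gamma$ has exactly one zero on the maximal ideal space. It is thus a non-commutative relative of Bishop's theorem on the existence of peak points.

\begin{proposition}[Uniqueness]\label{prop:unique}
If $B$ is separable, then there is a dense $G_\delta$ subset $\Gamma_0$ of $\Gamma$ such that every $a\in\Gamma_0$ lies in exactly one maximal left ideal $L_a$.
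\end{proposition}

\begin{proof}
For $c\in B$, let $Z(c)$ consist of the elements of $\Gamma$ that lie in a maximal left ideal $L$ with $\dist(c,L)<1/8$. If $L$ and $L'$ are different maximal left ideals, then $c\in L$ and $1-c\in L'$ for some $c$. Hence $\Gamma\cap L\cap L'\subset Z(c)\cap Z(1-c)$ for some $c$ in a fixed countable dense subset of $B$. It suffices to show that each set $Z(c)\cap Z(1-c)$ is nowhere dense in $\Gamma$.

Suppose that it is dense in a non-empty open subset $U$ of $\Gamma$. For $x\in\Inv(B)$, let $\rho$ be its distance to the non-invertible elements, which is also its distance to $\Gamma$. We take $x$ so close to a point of $U$ that all elements of $\Gamma$ within distance $2\rho(\norm{c}+1)$ of $x$ are in $U$.

By density, there is $d$ with $\norm{d}<2\rho$ and $x-d\in Z(1-c)$. So a maximal left ideal contains $x-d$ and $1-c-b'$, where $\norm{b'}<1/8$. It then contains $x-d(c+b')$. Hence $a=x-td(c+b')\in\Gamma$ for some $t\in(0,1]$, and $a\in U$. By density again, there is $a'\in Z(c)$ with $\norm{a'-a}<\rho/2$. So a maximal left ideal contains $a'$ and $c-b$, where $\norm{b}<1/8$. It then contains
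\[
a'+td(c-b)=x+(a'-a)-td(b+b').
\]
This element is at distance less than $\rho$ from $x$, and is therefore invertible. This is a contradiction.
\end{proof}

For $a\in\Gamma_0$, we let $\pi_a$ denote the representation of $B$ on $B/L_a$. By uniqueness, an irreducible representation $\pi$ is equivalent to $\pi_a$ if and only if $a\in\Gamma_\pi$.

\begin{corollary}\label{cor:continuum}
Let $B$ be separable and semisimple, and let $Y\subset\Gamma_0$ be a dense $G_\delta$ subset of a non-empty open subset of $\Gamma$. Suppose that $\pi_a$ vanishes at every minimal idempotent for all $a\in Y$. Then the $\pi_a$ with $a\in Y$ fall into $\cont$ equivalence classes.
\end{corollary}

\begin{proof}
The representations $\pi_a$ and $\pi_{a'}$ are equivalent if and only if
\[
Ba'+Bag+B(1-hg)\neq B\quad\textup{for some }g,h\in B.
\]
Indeed, this left ideal is proper precisely when it annihilates $v=1+L_{a'}$. For given $g$, there is such an $h$ precisely when $gv$ is a non-zero null vector of $\pi_{a'}(a)$. The inequality is a closed condition on $(a,a',g,h)$, so we have an analytic equivalence relation on $Y$. Its classes are of the form $Y\cap\Gamma_{\pi_a}$, and they are meagre in $Y$ by Theorem~\ref{thm:meagre}. Now Theorem~\ref{thm:dst}.(1) applies.
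\end{proof}

\section{Algebraically irreducible representations and their kernels}\label{sec:primitive}

We shall now count the irreducible representations with a prescribed kernel. For this, we need parts of the boundary on which the kernel of the associated representation can be controlled. We obtain these first from an ideal, and then from ultraprimeness.

\begin{proposition}\label{prop:ideal}
Let $I$ be a non-zero ideal of a semisimple Banach algebra $A$, and suppose that $I$ contains no minimal idempotent of $A$. Let $\widehat A_I$ be the set of classes of irreducible representations that do not vanish on $I$. Then:
\begin{enumerate}
\item No countable family of separable representations exhausts $\widehat A_I$;
\item If $A$ is separable, then $\widehat A_I$ has cardinality $\cont$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $B=A^1$ in Section~\ref{sec:boundary}. Since $I$ is not contained in the radical, there is $b\in I$ with $1\in\spec(b)$ and $r(b)=1$. Then $1-b\in\Gamma$, so the open set
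\[
U=\{a\in\Gamma:\dist(a,1+I)<1\}
\]
is non-empty. A proper left ideal that meets $U$ cannot contain $I$. Hence $U$ is covered by the sets $\Gamma_\pi$ with $\pi(I)\neq\{0\}$, and it meets no other $\Gamma_\pi$. By Lemma~\ref{lem:minimal}, these representations vanish at all minimal idempotents of $B$. Part (1) now follows from Theorem~\ref{thm:meagre} and Baire's theorem, and part (2) from Corollary~\ref{cor:continuum} with $Y=U\cap\Gamma_0$.
\end{proof}

We come to our main result.

\begin{theorem}[Locally closed points]\label{thm:main}
Let $\pi$ be a separable irreducible representation of a Banach algebra $A$. Then the following are equivalent:
\begin{enumerate}
\item $\pi(A)$ contains a non-zero operator of finite rank;
\item The class of $\pi$ is locally closed in $\widehat A$.
\end{enumerate}
If $A$ is separable, then they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Ker(\pi)$ is locally closed, and it is the kernel of fewer than $\cont$ classes of irreducible representations.
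\end{enumerate}
\end{theorem}

\begin{proof}
We may divide by $\Ker(\pi)$, so that $\pi$ is faithful and $A$ is semisimple. Let $I$ be the intersection of the non-zero primitive ideals. If (1) holds, then Lemma~\ref{lem:minimal} yields a minimal idempotent in $I$, and it shows that all faithful irreducible representations are equivalent. This gives (2) and (3).

Suppose that $I\neq\{0\}$ and that (1) fails. Then $A$ has no minimal idempotents, and $\widehat A_I$ consists of the classes of faithful representations. By Proposition~\ref{prop:ideal}, there is more than one such class, and there are $\cont$ if $A$ is separable. Hence (2) and (3) each imply (1).
\end{proof}

Recall that a \emph{Riesz operator} is an operator that is quasinilpotent modulo the compact operators.

\begin{corollary}[Naimark's problem]\label{cor:naimark}
Let $A$ be a Banach algebra.
\begin{enumerate}
\item Let $\pi$ be a separable irreducible representation whose class is closed in $\widehat A$, for example because it is the only class. Then $\pi(A)$ consists of Riesz operators and contains an operator of rank one. If $A$ is unital, then $\pi$ is finite dimensional.
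\item If $A$ is separable and unital, then every maximal ideal of infinite codimension is the kernel of $\cont$ classes of irreducible representations.
\item If $A$ is separable and unital, then $\widehat A$ is a $T_1$-space if and only if all irreducible representations are finite dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Theorem~\ref{thm:main} and Lemma~\ref{lem:minimal} provide an operator of rank one. Hence the closed ideal $J=\{a:\pi(a)\textup{ is compact}\}$ properly contains $\Ker(\pi)$. No primitive ideal contains $J$, so $A/J$ is radical, and every $\pi(a)$ is a Riesz operator. If $A$ is unital, this includes the identity operator. In (2), the image of a representation with this kernel is simple and unital, so it contains no non-zero operators of finite rank, and Theorem~\ref{thm:main} applies. Part (3) follows from (1), since finite dimensional classes are always closed.
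\end{proof}

One cannot replace Riesz operators by compact operators in (1). If $N$ is a non-compact operator on $\ell^2$ with $N^2=0$, then $\mathcal K(\ell^2)+\C N$ has only one irreducible representation.

The point of the next theorem is that (1) implies the other statements. That (4) implies (2) is due to Barnes \cite{Ba}, and the transfinite argument that starts from (2) is of a standard kind (cf.\ \cite[\S5.7]{A}).

\begin{theorem}[Countable duals]\label{thm:countable}
For a separable Banach algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\widehat A$ has fewer than $\cont$ elements;
\item Every non-zero semisimple quotient of $A$ has a minimal idempotent;
\item $\widehat A$ is countable;
\item Every element of $A$ has countable spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ideal}, applied to the quotient, shows that (1) implies (2). Trivially (3) implies (1). By \cite{Ba}, a non-zero semisimple Banach algebra in which all spectra are countable has a minimal idempotent, so (4) implies (2).

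Assume (2). For an ideal $J$, let $\kh(J)$ be the intersection of the primitive ideals containing it. Put $J_0=\kh(\{0\})$. If $J_\alpha\neq A$, choose a minimal idempotent $p_\alpha$ of $A/J_\alpha$, let $I_\alpha\subset A$ be the preimage of the ideal that it generates, and put $J_{\alpha+1}=\kh(I_\alpha)$. At a limit ordinal, apply $\kh$ to the union. This strictly increasing chain of closed ideals reaches $A$ at a countable ordinal, because $A$ is separable. Let $\pi_\alpha$ be the irreducible representation of $A/J_\alpha$ that does not vanish at $p_\alpha$. If $\pi$ is irreducible, then the least $\beta$ with $\pi(J_\beta)\neq\{0\}$ is a successor $\alpha+1$, and $\pi$ is equivalent to $\pi_\alpha$. This proves (3).

For (4), let $\lambda\neq0$ be a boundary point of $\spec(a)$. An element of $A^1$ is invertible modulo $\kh(J)$ if and only if it is invertible modulo $J$, since neither taking the closure nor dividing by the radical affects invertibility. Hence the least $\beta$ for which $\lambda-a$ is invertible modulo $J_\beta$ is a successor $\alpha+1$, and $\lambda-a$ is invertible modulo $I_\alpha$. As $\pi_\alpha(I_\alpha)$ consists of operators of finite rank, $\lambda-\pi_\alpha(a)$ is Fredholm. It is not invertible, by Theorem~\ref{thm:spectral}.(2) for $A^1/J_\alpha$. Thus $\lambda$ is a boundary point of $\spec(\pi_\alpha(a))$, and it is isolated there. This leaves only countably many possibilities for $\lambda$. A compact subset of $\C$ with countable boundary is countable, so (4) holds.
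\end{proof}

We turn to kernels that need not be locally closed. Following Mathieu \cite{M}, a Banach algebra is \emph{ultraprime} if there is $\kappa>0$ such that
\[
\sup_{\norm{u}\leq1}\norm{aub}\geq\kappa\norm{a}\norm{b}\quad\textup{for all }a\textup{ and }b.
\]
Prime $C^\ast$-algebras have this property, with $\kappa=1$ (see \cite{M2}).

\begin{lemma}\label{lem:ultraprime}
Let $B$ be as in Section~\ref{sec:boundary} and ultraprime, and put $C=16\kappa^{-2}$. If $y,c\in B$, $y\neq0$, and $\norm{c}=1$, then there is $b\in B$ such that $1-yb\in\Gamma$ and
\[
\norm{b+I}\leq C\norm{c+I}/\norm{y}
\]
for every closed ideal $I$, including $\{0\}$.
\end{lemma}

\begin{proof}
Start with $b_0=0$. Suppose that $1-yb_n$ is invertible and that $y_n=(1-yb_n)^{-1}y$ has norm at least $2^n\norm{y}$. Two applications of ultraprimeness give $u,u'$ in the unit ball with $\norm{y_nucu'y_n}\geq\kappa^2\norm{y_n}^2/4$. Put $d=8\kappa^{-2}\norm{y_n}^{-1}ucu'$. Then
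\[
\norm{y_ndy_n}\geq2\norm{y_n}\quad\textup{and}\quad\norm{d+I}\leq2^{-n-1}C\norm{c+I}/\norm{y}.
\]
If $1-y(b_n+zd)$ is non-invertible for some $|z|\leq1$, take such a $z$ of least modulus, put $b=b_n+zd$, and stop. Otherwise, $\varphi(z)=(1-y(b_n+zd))^{-1}y$ is holomorphic near the closed unit disc, and $\varphi'(0)=y_ndy_n$. By Cauchy's estimate, $\norm{\varphi(z)}\geq2\norm{y_n}$ for some $z\in\T$, and we continue with $b_{n+1}=b_n+zd$.

If the process never stops, then $b_n$ converges to some $b$, and $1-yb\in\Gamma$ because $\norm{y_n}\to\infty$. In both cases, summation gives the stated estimate.
\end{proof}

We supply the set of maximal left ideals with its Effros Borel structure, which is generated by the sets $\{L:L\cap O\neq\emptyset\}$ for open $O\subset B$.

\begin{theorem}[Ultraprime algebras]\label{thm:ultraprime}
Let $B$ be a separable, unital, semisimple, ultraprime Banach algebra without minimal idempotents. Then:
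\begin{enumerate}
\item $B$ has $\cont$ classes of faithful irreducible representations;
\item There is no real Borel function $f$ on the maximal left ideals such that faithful representations on $B/L$ and $B/L'$ are equivalent if and only if $f(L)=f(L')$.
\end{enumerate}
\end{theorem}

\begin{proof}
After an equivalent renorming, $\norm{1}=1$. We shall use that $\norm{x^{-1}}\to\infty$ when $x\in\Inv(B)$ approaches a point of $\Gamma$.

Let $(c_j)$ be dense in the unit sphere, and let $\mathcal I_j$ be the set of closed ideals $I$ with $\norm{c_j+I}<1/(2C)$. Every non-zero closed ideal is in some $\mathcal I_j$. Given $x\in\Inv(B)$, Lemma~\ref{lem:ultraprime} with $y=x^{-1}$ and $c=c_j$ yields $a=x-b\in\Gamma$ such that
\[
\norm{b}\leq C/\norm{x^{-1}}\quad\textup{and}\quad\norm{b+I}<1/(2\norm{x^{-1}})\textup{ for all }I\in\mathcal I_j.
\]
Every element within distance $1/(2\norm{x^{-1}})$ of $a$ is then invertible modulo each $I\in\mathcal I_j$. Letting $x$ approach an arbitrary point of $\Gamma$, we find a dense open subset of $\Gamma$ whose elements are invertible modulo each $I\in\mathcal I_j$. Hence there is a dense $G_\delta$ set $Y\subset\Gamma_0$ whose elements are invertible modulo all non-zero closed ideals. For $a\in Y$, the representation $\pi_a$ is faithful, and (1) follows from Corollary~\ref{cor:continuum}.

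Suppose that a function $f$ as in (2) exists, and put $F(a)=f(L_a)$ for $a\in Y$. The ideal $L_a$ meets an open set $O$ if and only if $Ba+Bb\neq B$ for some $b\in O$, which is an analytic condition on $a$. By Theorem~\ref{thm:dst}.(2), we may shrink $Y$ so that $F$ is continuous. It is not constant, by Corollary~\ref{cor:continuum}. Hence there are non-empty open sets $U_1,U_2\subset\Gamma$ such that $F(U_1\cap Y)$ and $F(U_2\cap Y)$ are disjoint.

On $W=\Inv(B)^2\times B^2$, with coordinates $(x_1,x_2,u_1,u_2)$, consider the maps
\[
q_1=x_1-u_1x_2^{-1}u_2,\qquad q_2=x_2-u_2x_1^{-1}u_1
\]
into $B$. They are continuous and open. Since $1-st$ is invertible if and only if $1-ts$ is, $q_1$ and $q_2$ are invertible at the same points. The boundary $\Delta$ in $W$ of this set of points therefore equals both $q_1^{-1}(\Gamma)$ and $q_2^{-1}(\Gamma)$. The restrictions $q_i:\Delta\to\Gamma$ are again continuous and open, so $q_1^{-1}(Y)\cap q_2^{-1}(Y)$ is dense in the Polish space $\Delta$.

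Next, $q_1^{-1}(U_1)\cap q_2^{-1}(U_2)$ is non-empty. To see this, take $x_i\in\Inv(B)$ close to a fixed point of $U_i$, and put $M_i=\norm{x_i^{-1}}$. Choose $u_1$ in the unit ball such that $y=x_1^{-1}u_1x_2^{-1}$ has norm at least $\kappa M_1M_2/2$. Lemma~\ref{lem:ultraprime} yields $u_2$ with $1-yu_2\in\Gamma$ and $\norm{u_2}\leq2C/(\kappa M_1M_2)$. Then $q_1=x_1(1-yu_2)\in\Gamma$, so we have a point of $\Delta$. Moreover, $\norm{q_i-x_i}\leq2C/(\kappa M_i)$, which is as small as we wish.

Hence there is a point of $\Delta$ at which $q_i\in U_i\cap Y$ for $i=1,2$. Let $v\neq0$ be a null vector of $q_1$ in the representation $\pi_{q_1}$, and put $v'=x_2^{-1}u_2v$. Then $u_1v'=x_1v$, so $v'\neq0$ and $q_2v'=0$. Therefore $\pi_{q_1}$ and $\pi_{q_2}$ are equivalent, although $F(q_1)\neq F(q_2)$. This contradiction proves (2).
\end{proof}

\begin{remark}
Apply Theorem~\ref{thm:ultraprime} to the image of an irreducible representation of a separable $C^\ast$-algebra, with a unit adjoined if it has none. One recovers Glimm's result that a representation without non-zero compact operators in its image shares its kernel with $\cont$ inequivalent ones.
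\end{remark}

\begin{corollary}\label{cor:thoma}
For a countable group $G$, the irreducible representations of $\ell^1(G)$ are determined by their kernels if and only if $G$ has an abelian subgroup of finite index. Otherwise, some primitive ideal is the kernel of $\cont$ classes.
\end{corollary}

\begin{proof}
If $G$ has such a subgroup, then $\ell^1(G)$ embeds in a matrix algebra over a commutative algebra. It satisfies a polynomial identity, so its irreducible representations are finite dimensional, and Lemma~\ref{lem:minimal} applies. Suppose that there is no such subgroup.

Assume first that $G$ has a non-trivial quotient $Q$ in which all non-trivial conjugacy classes are infinite. The semisimple algebra $\ell^1(Q)$ is ultraprime, as was shown by Willis \cite{W}. (For finite $F,F'\subset Q$, the elements $g$ for which $(s,t)\mapsto sgt$ is not injective on $F\times F'$ lie in finitely many cosets of centralisers of infinite index. These do not cover $Q$ by Neumann's lemma, and hence $\kappa=1$.) A minimal idempotent of $\ell^1(Q)$ would remain minimal in the group von Neumann algebra, which is a factor of type $\mathrm{II}_1$. So there is none, and Theorem~\ref{thm:ultraprime} applies to the quotient $\ell^1(Q)$ of $\ell^1(G)$.

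In the remaining case, $G$ is FC-hypercentral. By Thoma's theorem \cite{T}, $C^\ast(G)$ is not of type I, so it has a primitive ideal $P$ of infinite codimension. For FC-hypercentral groups, all primitive ideals of $C^\ast(G)$ are maximal \cite{E}, and all finitely generated subgroups are virtually nilpotent \cite{Mc}. Thus $G$ has polynomial growth, and intersection with $\ell^1(G)$ is a homeomorphism from the primitive ideal space of $C^\ast(G)$ onto its image in the hull-kernel topology \cite{BLSV}. Let $M\supset P\cap\ell^1(G)$ be a maximal ideal of $\ell^1(G)$. Bounded finite dimensional representations of $G$ are unitarisable. So if $M$ had finite codimension, then $M=P'\cap\ell^1(G)$ for a primitive ideal $P'$ of $C^\ast(G)$ of finite codimension. This would give $P'\supset P$, which is impossible. Now Corollary~\ref{cor:naimark}.(2) applies to $M$.
\end{proof}

\section{The Banach algebra associated with a dynamical system}\label{sec:dynamics}

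In this section, we settle when the representations in \cite{JT} are exhaustive. Along the way we shall see that, for metrizable $X$, the alternative between one and $\cont$ classes holds for every primitive ideal of $\lone$.

The algebra $\lone$ consists of the series $a=\sum_{n\in\Z}f_n\delta^n$ with $f_n\in C(X)$ and $\norm{a}=\sum_n\norm{f_n}_\infty<\infty$, where $\delta f\delta^{-1}=f\circ\sigma^{-1}$. For an aperiodic point $x$ and $p\in[1,\infty]$, the representation $\pi_x^p$ on $\ell^p(\Z)$ is given by
\[
(f\psi)(n)=f(\sigma^nx)\psi(n),\qquad(\delta\psi)(n)=\psi(n-1).
\]
The representations $\pi_x^1$ are irreducible, and the finite dimensional irreducible representations are the $\pi_{x,\lambda}$ associated with periodic $x$ and $\lambda\in\T$ (see \cite[Theorems~3.5 and~3.16]{JT}). We call these two families, and all representations equivalent to them, the \emph{point representations}.

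Let $\pi$ be an infinite dimensional irreducible representation, and let $X_\pi$ be the set of common zeros of $C(X)\cap\Ker(\pi)$. We use the following facts from \cite[Propositions~2.4, 2.6, and~4.17, and Corollary~4.2]{JT}. The kernel of $\pi$ consists of the series whose coefficients vanish on $X_\pi$, and the quotient is the algebra of the restricted system. The aperiodic points are dense in $X_\pi$. If $X$ is metrizable, then $X_\pi$ is the closure of the orbit of an aperiodic point.

\subsection{Recognising the point representations}

We first reduce the problem to finding an eigenvector.

\begin{lemma}\label{lem:eigenvector}
Let $\pi$ be an infinite dimensional irreducible representation of $\lone$. Suppose that $v\neq0$ and $x\in X$ satisfy $fv=f(x)v$ for all $f\in C(X)$. Then $x$ is aperiodic, and $\pi$ is equivalent to $\pi_x^1$.
\end{lemma}

\begin{proof}
We have $f\delta^nv=f(\sigma^nx)\delta^nv$, and $v$ is cyclic. Hence $X_\pi$ is the closure of the orbit of $x$, and $x$ is aperiodic. The map $\psi\mapsto\sum_n\psi(n)\delta^nv$ on $\ell^1(\Z)$ is a non-zero intertwiner between irreducible representations.
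\end{proof}

\begin{theorem}\label{thm:c0}
Let $X$ be any compact Hausdorff space. An irreducible representation of $\lone$ is a point representation if and only if its Banach space has no subspace isomorphic to $c_0$.
\end{theorem}

\begin{proof}
The point representations act on $\ell^1(\Z)$ or on finite dimensional spaces. For the converse, let $\pi$ act on an infinite dimensional space $E$ not containing $c_0$. We may assume that $X=X_\pi$. Fix $v\neq0$, and use the norm $\norm{\cdot}_v$.

By the theorems of Pe{\l}czy\'nski and Bartle--Dunford--Schwartz (see \cite[\S\S I.2 and VI.2]{DU}), each operator $f\mapsto fw$ from $C(X)$ to $E$ is weakly compact, and is integration against a regular countably additive $E$-valued Borel measure $S\mapsto P(S)w$. The $P(S)$ form a spectral measure of contractive projections that commute with $\pi(C(X))$, and $\delta P(S)\delta^{-1}=P(\sigma S)$. Furthermore, there is a finite regular measure $\mu$ such that $\mu(S)=0$ if and only if $P(S)v=0$, and such that $\norm{P(S)v}\to0$ as $\mu(S)\to0$.

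Put $\nu(S)=\sum_n2^{-|n|}\mu(\sigma^nS)$. Since $v$ is cyclic, $\nu(S)=0$ if and only if $P(S)=0$. Hence $\nu$ is quasi-invariant and has full support. It is ergodic, because $P(S)$ commutes with $\pi(\lone)$ when $S$ is invariant.

If $\nu(S)>0$, take a unit vector in $P(S)E$, and write it as $av$ with $\norm{a}\leq2$. Then
\begin{equation}\label{eq:concentration}
1=\norm{P(S)av}\leq2\sup_n\norm{P(S)\delta^nv}=2\sup_n\norm{P(\sigma^{-n}S)v}.
\end{equation}
So there is $\varepsilon>0$ such that every set of positive $\nu$-measure has a translate of $\nu$-measure at least $\varepsilon$. Applying this to small neighbourhoods of an aperiodic point, we obtain sets $S_N$ with $\nu(S_N)\geq\varepsilon$ for which the $\sigma^jS_N$ with $|j|\leq N$ are disjoint. Let $h$ be a weak$^\ast$ cluster point of their characteristic functions in $L^\infty(\nu)$. Composition with $\sigma^j$ is weak$^\ast$ continuous, so
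\[
h\geq0,\qquad\int h\,d\nu\geq\varepsilon,\qquad\sum_{j\in\Z}h\circ\sigma^j\leq1\quad\textup{almost everywhere}.
\]
Choose a non-negative Borel representative of $h$. Let $W$ consist of the points $x$ for which $j\mapsto h(\sigma^jx)$ is summable and non-zero, and first attains its maximum at $j=0$. The translates of $W$ are disjoint and cover almost all of $\{h>0\}$, so $\nu(W)>0$. Disjoint subsets of $W$ generate disjoint invariant sets. By ergodicity $W$ is an atom, and by regularity it contains a point $x$ with $\nu(\{x\})>0$. Lemma~\ref{lem:eigenvector} applies to any non-zero vector in $P(\{x\})E$.
\end{proof}

\begin{remark}
In particular, no infinite dimensional representation of $\lone$ by bounded operators on a Hilbert space is irreducible. Kishimoto and Tomiyama \cite{KT} expected this for $^\ast$-representations, and proved it for invariant measures and for isometric $\sigma$, among other cases. The estimate \eqref{eq:concentration} is an adaptation of their argument.
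\end{remark}

\subsection{Representations associated with recurrent points}

From now on, $X$ is a compact metric space. An aperiodic point is \emph{recurrent} if it is not isolated in its orbit. For such a point $x$, we shall find new irreducible representations inside $\pi_x^\infty$. The Cantor set in the proof is obtained by the classical construction of Glimm \cite{G2} and Effros \cite{Ef}.

\begin{proposition}\label{prop:new}
Let $x$ be aperiodic and recurrent. Then $\pi_x^\infty$ has irreducible subrepresentations $\pi_\theta$, for $\theta\in\T^\N$, on \textup{(}not necessarily closed\textup{)} subspaces of $\ell^\infty(\Z)$, such that:
\begin{enumerate}
\item $\Ker(\pi_\theta)=\Ker(\pi_x^1)$, but $\pi_\theta$ is not a point representation;
\item $\pi_\theta$ and $\pi_{\theta'}$ are equivalent if and only if $\sum_k|\theta_k-\theta'_k|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
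Put $U_0=X$ and $m_0=0$. For $k\geq1$, choose $n_k\in\Z$ with $|n_k|>2m_{k-1}$ and $\sigma^{n_k}x\in U_{k-1}$, and put $m_k=k+|n_1|+\dots+|n_k|$. Then choose an open neighbourhood $U_k$ of $x$ such that $\overline{U_k}\cup\sigma^{n_k}\overline{U_k}\subset U_{k-1}$, and such that the sets $\sigma^j\overline{U_k}$ with $|j|\leq m_k$ are disjoint and have diameter at most $1/k$.

The sums $n_F=\sum_{i\in F}n_i$ over finite sets $F$ are distinct. Let $S_k=\{n_F:F\subset\{1,\dots,k\}\}$ and $S=\bigcup_kS_k$, and put
\[
K=\bigcap_k\bigcup_{s\in S_k}\sigma^s\overline{U_k},\qquad K_k=K\cap\overline{U_k}.
\]
The map $\omega\mapsto\lim_k\sigma^{\omega_1n_1+\dots+\omega_kn_k}x$ identifies $\{0,1\}^\N$ with $K$, and the cylinder sets of length $k$ with the sets $\sigma^sK_k$ for $s\in S_k$. If $|j|\leq m_k$ and $j\notin S_k$, then $\sigma^jK_k$ is disjoint from $K$. In particular, $\sigma^nx\in K$ if and only if $n\in S$, and these points are dense in $K$.

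Define $\psi=\psi_\theta\in\ell^\infty(\Z)$ by $\psi(n_F)=\prod_{i\in F}\theta_i$, and by $\psi=0$ off $S$. Let $\pi_\theta$ be the restriction of $\pi_x^\infty$ to $E_\theta=\lone\psi$. We give $E_\theta$ the complete quotient norm from $\lone$, which dominates the supremum norm. By Tietze's theorem, $g\psi\in E_\theta$ is well defined for $g\in C(K)$, and $\norm{g\psi}=\norm{g}_\infty$. With $\chi$ denoting characteristic functions, we have
\begin{equation}\label{eq:selfsimilar}
\chi_{\sigma^sK_k}\psi=\psi(s)\,\delta^s\chi_{K_k}\psi\quad(s\in S_k),\qquad\psi=\sum_{s\in S_k}\psi(s)\,\delta^s\chi_{K_k}\psi.
\end{equation}

Take $f_i\in C(X)$ with $0\leq f_i\leq1$, equal to $1$ on $K$ and to $0$ at distance at least $1/i$ from $K$. Fix $n$, and use \eqref{eq:selfsimilar} with $k\geq|n|$ to write $\delta^n\psi$ as a combination of vectors $\delta^j\chi_{K_k}\psi$ with $|j|\leq m_k$. Those with $j\in S_k$ lie in $C(K)\psi$ and are fixed by $f_i$. The others are annihilated by $f_i$ for large $i$. By dominated convergence, it follows that, for every $\eta\in E_\theta$,
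\begin{equation}\label{eq:restriction}
\chi_S\eta=\lim_if_i\eta\in C(K)\psi,
\end{equation}
where the limit is taken in $E_\theta$ and $\chi_S\eta$ is the pointwise product on $\Z$.

Let $\eta\in E_\theta$ be non-zero. After a shift, $\eta(0)\neq0$. Then $\chi_S\eta=g\psi$ with $g(x)\neq0$, so $g$ has no zeros on some $K_k$. By \eqref{eq:restriction}, the closure of $\lone\eta$ contains $\chi_{K_k}\psi$, and by \eqref{eq:selfsimilar} it contains $\psi$. Hence $a\eta=(1-b)\psi$ for some $a,b\in\lone$ with $\norm{b}<1$. As $1-b$ is invertible, $\eta$ is cyclic. Thus $\pi_\theta$ is irreducible.

A function annihilates $E_\theta$ precisely when it vanishes on the orbit of $x$. So $\pi_\theta$ is infinite dimensional and has the stated kernel. A common eigenvector of $C(X)$ in $\ell^\infty(\Z)$ is supported at one integer. If $E_\theta$ contained one, then $\chi_{\{0\}}\in C(K)\psi$ by \eqref{eq:restriction}, which is impossible because $x$ is not isolated in $K$. This proves (1).

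If $\sum_k|\theta_k-\theta_k'|<\infty$, then $g(\omega)=\prod_k(\theta_k'/\theta_k)^{\omega_k}$ is continuous on $K$, and $\psi_{\theta'}=g\psi_\theta$. Hence $E_\theta=E_{\theta'}$. Conversely, let $\Phi:E_\theta\to E_{\theta'}$ be an equivalence. Every $f_i$ fixes $\Phi\psi_\theta$, so $\Phi\psi_\theta=g\psi_{\theta'}$ for some non-zero $g\in C(K)$. Applying $\Phi$ to the first identity in \eqref{eq:selfsimilar} and evaluating at $s=n_F$, we find
\[
g(\sigma^{n_F}x)=g(x)\prod_{i\in F}\theta_i/\theta_i'.
\]
Hence $g(x)\neq0$, and by continuity these products tend to $1$ uniformly as $\min F\to\infty$. Considering separately the factors with positive and with negative argument, we see that the arguments are absolutely summable. This proves (2).
\end{proof}

\begin{theorem}[Exhaustion]\label{thm:exhaustion}
If $X$ is metrizable, then the following are equivalent:
\begin{enumerate}
\item Every irreducible representation of $\lone$ is a point representation;
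\item The irreducible representations of $\lone$ are determined by their kernels;
\item The image of every irreducible representation of $\lone$ contains a non-zero operator of finite rank;
\item No aperiodic point is recurrent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:new}, each of (1) and (2) implies (4). By Lemma~\ref{lem:minimal}, (3) implies (2). Assume (4), and let $\pi$ be infinite dimensional and irreducible. Then $X_\pi$ is the closure of the orbit of an aperiodic point $x$, and $x$ is isolated in $X_\pi$. Take $f\in C(X)$ whose restriction to $X_\pi$ is $\chi_{\{x\}}$. Then $\pi(f)\neq0$, and Lemma~\ref{lem:eigenvector} applies to the non-zero vectors in its range. Hence $\pi$ is equivalent to $\pi_x^1$, and $\pi(f)$ has rank one. This gives (1) and (3).
\end{proof}

\begin{remark}\label{rem:hjorth}
Suppose that these conditions fail. For $\alpha\in\{0,1\}^\N$, put $\theta_k=\exp(\mathrm{i}\alpha_k/k)$. By Proposition~\ref{prop:new}, the representations corresponding to $\alpha$ and $\beta$ are equivalent if and only if $\sum_{\alpha_k\neq\beta_k}1/k<\infty$. This is a standard example of a turbulent relation, so by Hjorth's theorem \cite{H} it admits no Borel classification by countable structures. Thus either the list in \cite{JT} is complete, or already the irreducible representations with one fixed kernel admit no such classification.
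\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} C.\ Akemann and N.\ Weaver, \emph{Consistency of a counterexample to Naimark's problem}, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 101} (2004), 7522--7525.

\bibitem{A} B.\ Aupetit, \emph{A primer on spectral theory}, Springer, New York, 1991.

\bibitem{Ba} B.A.\ Barnes, \emph{On the existence of minimal ideals in a Banach algebra}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 133} (1968), 511--517.

\bibitem{BLSV} J.\ Boidol, H.\ Leptin, J.\ Sch\"urman and D.\ Vahle, \emph{R\"aume primitiver Ideale von Gruppenalgebren}, Math.\ Ann.\ {\bf 236} (1978), 1--13.

\bibitem{BD} F.F.\ Bonsall and J.\ Duncan, \emph{Complete normed algebras}, Springer, New York, 1973.

\bibitem{C} J.H.\ Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 76} (1970), 75--79.

\bibitem{DU} J.\ Diestel and J.J.\ Uhl, \emph{Vector measures}, Amer.\ Math.\ Soc., Providence, 1977.

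\bibitem{E} S.\ Echterhoff, \emph{On maximal prime ideals in certain group $C^\ast$-algebras and crossed product algebras}, J.\ Operator Theory {\bf 23} (1990), 317--338.

\bibitem{Ef} E.G.\ Effros, \emph{Transformation groups and $C^\ast$-algebras}, Ann.\ of Math.\ {\bf 81} (1965), 38--55.

\bibitem{EP} R.\ El Harti and P.R.\ Pinto, \emph{Hermitian crossed product Banach algebras}, 2024, arXiv:2408.11466.

\bibitem{GR} E.\ Gardella and T.\ Roland, \emph{Isomorphisms of $\ell^1$-crossed products of topological systems}, 2026, arXiv:2610.33050.

\bibitem{G} J.\ Glimm, \emph{Type I $C^\ast$-algebras}, Ann.\ of Math.\ {\bf 73} (1961), 572--612.

\bibitem{G2} J.\ Glimm, \emph{Locally compact transformation groups}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 101} (1961), 124--138.

\bibitem{H} G.\ Hjorth, \emph{Classification and orbit equivalence relations}, Amer.\ Math.\ Soc., Providence, 2000.

\bibitem{JT} M.\ de Jeu and J.\ Tomiyama, \emph{Algebraically irreducible representations and structure space of the Banach algebra associated with a topological dynamical system}, Adv.\ Math.\ {\bf 301} (2016), 79--115.

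\bibitem{Ka} T.\ Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Ke} A.S.\ Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{KT} A.\ Kishimoto and J.\ Tomiyama, \emph{Topologically irreducible representations of the Banach $^\ast$-algebra associated with a dynamical system}, 2016, arXiv:1604.02539.

\bibitem{M} M.\ Mathieu, \emph{Rings of quotients of ultraprime Banach algebras, with applications to elementary operators}, Proc.\ Centre Math.\ Anal.\ Austral.\ Nat.\ Univ.\ {\bf 21} (1989), 297--317.

\bibitem{M2} M.\ Mathieu, \emph{Elementary operators on prime $C^\ast$-algebras.\ I}, Math.\ Ann.\ {\bf 284} (1989), 223--244.

\bibitem{Mc} D.H.\ McLain, \emph{Remarks on the upper central series of a group}, Proc.\ Glasgow Math.\ Assoc.\ {\bf 3} (1956), 38--44.

\bibitem{N} M.A.\ Naimark, \emph{On a problem of the theory of rings with involution}, Uspekhi Mat.\ Nauk {\bf 6} (1951), 160--164.

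\bibitem{O} T.\ Omland, \emph{Discrete hermitian groups are FC-hypercentral}, 2026, arXiv:2610.40226.

\bibitem{R} A.\ Rosenberg, \emph{The number of irreducible representations of simple rings with no minimal ideals}, Amer.\ J.\ Math.\ {\bf 75} (1953), 523--530.

\bibitem{S} B.\ Simon, \emph{Operators with singular continuous spectrum.\ I.\ General operators}, Ann.\ of Math.\ {\bf 141} (1995), 131--145.

\bibitem{T} E.\ Thoma, \emph{Eine Charakterisierung diskreter Gruppen vom Typ I}, Invent.\ Math.\ {\bf 6} (1968), 190--196.

\bibitem{W} G.A.\ Willis, \emph{Ultraprime group algebras}, Proc.\ Centre Math.\ Anal.\ Austral.\ Nat.\ Univ.\ {\bf 21} (1989), 345--349.

\end{thebibliography}

\end{document}
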